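\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,times}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{An elementary proof of the stability of planar stationary flows in an exterior domain without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}\, We give a short proof of Higaki's $L^p$-$L^q$ estimates for the two-dimensional Navier-Stokes equations linearized around a small flow with leading profile $\beta x^\bot/|x|^2$, outside a nearly circular obstacle. The hypotheses and the dependence on $\beta$ are those of the original theorem. No special functions are used: the two critical Fourier modes are reduced to a scalar first-order equation with a periodic boundary condition, which is solved by an integrating factor.

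\section{Introduction}\label{sec.intro}

This note concerns the large-time behavior of the perturbed Stokes system
\begin{equation}\tag{PS}\label{PS}
\left\{
\begin{aligned}
\partial_t v-\Delta v+V\cdot\nabla v+v\cdot\nabla V+\nabla\Pi&=0\,, && t>0\,,\ x\in\Omega\,,\\
\dv v&=0\,, && t\ge0\,,\ x\in\Omega\,,\\
v|_{\partial\Omega}=0\,,\qquad v|_{t=0}&=v_0\,,
\end{aligned}\right.
\end{equation}
where $\Omega\subset\R^2$ is an exterior domain with smooth boundary. The velocity $v$ and the pressure $\Pi$ are unknown, while $v_0$ and the stationary field $V$ are prescribed. If $V$ is a Navier-Stokes flow, decay estimates for \eqref{PS} are the main step toward its stability. We are interested in fields with the scale-critical decay $O(|x|^{-1})$. We write $x^\bot=(-x_2,x_1)^\top$ and $\rot v=\partial_1v_2-\partial_2v_1$.

In three dimensions, small fields of this kind can be treated with the help of the Hardy inequality; see Borchers and Miyakawa \cite{BM}. That inequality is false in planar exterior domains. Substitutes exist under symmetry conditions (Yamazaki \cite{Y}) and for the radial flow $x/|x|^2$ (Russo \cite{R}, Guillod \cite{Gui}). As observed in \cite{Gui}, the corresponding bound fails for the rotating flow
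\[
U(x)=\frac{x^\bot}{|x|^2}\,.
\]
Maekawa \cite{Ma} nevertheless proved the $L^p$-$L^q$ estimates for small multiples of $U$ outside a disk, by analyzing an explicit resolvent formula built from modified Bessel functions. Higaki \cite{H1} tracked the dependence of this formula on the rotation speed and thereby reached non-symmetric domains. The later work \cite{H2}, on a disk with suction, follows the same method, and we know of no proof that avoids it. Our purpose is to give one in the setting of \cite{H1}, which we now recall. Here $B_r$ is the open disk of radius $r$ about the origin.

\begin{assumption}\label{assumption}
{\rm (1)} For some $d\in(0,\frac14)$ we have $\overline{B_{1-2d}}\subset\Omega^{\rm c}\subset\overline{B_{1-d}}$.

\noindent{\rm (2)} The field $V$ is real and divergence free, $(1+|x|)\nabla^kV\in L^\infty(\Omega)$ for $k=1,2$, and
\[
V=\beta U+R\,,\qquad \beta\in(0,1)\,,\qquad |R(x)|\le C_0\,d\,|x|^{-1-\gamma}\,,
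\]
where $\gamma\in(\frac12,1)$ and $C_0=C_0(\gamma)$ are fixed.
\end{assumption}

Let $L^2_\sigma(\Omega)$ be the $L^2$-closure of the smooth, compactly supported, divergence-free fields, and let $\mathbb P$ be the orthogonal projection onto it. Put $\mathcal V=L^2_\sigma(\Omega)\cap W^{1,2}_0(\Omega)^2$ and
\[
\A_Vv=\mathbb P(-\Delta v+V\cdot\nabla v+v\cdot\nabla V)\,,\qquad D(\A_V)=\mathcal V\cap W^{2,2}(\Omega)^2\,.
\]
The Stokes operator $-\mathbb P\Delta$ is nonnegative and self-adjoint on this domain \cite{So}, and the other terms are of lower order with bounded coefficients. Hence $-\A_V$ generates an analytic semigroup in $L^2_\sigma(\Omega)$; see \cite[Section 2.4]{L}. The following is the main theorem of \cite{H1}.

\begin{theorem}\label{main}
One can find $\beta_*,\mu_*>0$ with the following property. Suppose that Assumption \ref{assumption} holds with $\beta<\beta_*$ and $d<\mu_*\beta^2$, and let $1<q\le2\le p<\infty$. Then, for all $f\in L^2_\sigma(\Omega)\cap L^q(\Omega)^2$ and $t>0$,
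\begin{align}
\|e^{-t\A_V}f\|_{L^p(\Omega)}&\le\frac{C}{\beta^2}\,t^{-\frac1q+\frac1p}\|f\|_{L^q(\Omega)}\,,\label{main1}\\
\|\nabla e^{-t\A_V}f\|_{L^2(\Omega)}&\le\frac{C}{\beta^2}\,t^{-\frac1q}\|f\|_{L^q(\Omega)}\,.\label{main2}
\end{align}
The numbers $\beta_*,\mu_*$ depend only on $\gamma$ and $C_0$, and $C$ depends in addition only on $p$ and $q$.
\end{theorem}

\begin{remark}
(1) The proof works for every $\gamma>0$. It also works for $d=0$, which is the exterior disk of \cite{Ma}.

\noindent(2) For the nonlinear stability of $V$ that follows from Theorem \ref{main}, we refer to \cite{Ma,H1}.
\end{remark}

Let us describe the proof. For $\lambda\in\C\setminus\{0\}$ we use the norms
\[
\|v\|_\lambda^2=|\lambda|\,\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2\,,\qquad
\|f\|_{\lambda,*}=\sup_{w\in\mathcal V\setminus\{0\}}\frac{|\langle f,w\rangle|}{\|w\|_\lambda}\,,
\]
where $\langle\cdot,\cdot\rangle$ is the complex $L^2$ inner product. Theorem \ref{main} will follow from the single a priori estimate
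\begin{equation}\label{goal}
\|v\|_\lambda\le\frac{C}{\beta}\,\|(\lambda+\A_V)v\|_{\lambda,*}\,,\qquad \re\lambda\ge0\,.
\end{equation}
The energy method gives \eqref{goal} unless $\lambda$ is small, and the only obstruction comes from the angular modes $n=\pm1$. In the variable $s=\log|x|$, the radial velocity $g$ of the mode $n=1$ solves a fourth-order equation, which can be integrated once. If $c$ is the constant of integration, then $G=c-2i\beta g$ satisfies, apart from source terms,
\[
G'+2i\beta L^{-1}G=0\,,\qquad G(0)=G(\infty)\,,\qquad L=-\partial_s^2+4+i\beta+\lambda e^{2s}\,.
\]
We replace $L^{-1}$ by multiplication by $(4+i\beta+\lambda e^{2s})^{-1}$. The resulting first-order problem has an elementary monodromy, whose distance from $1$ is at least $\beta$. The error made in this replacement does not tend to zero with $\beta$. However, the maximum principle shows that it contributes at most $\frac56\sup|G|$ to $\sup|G|$, up to lower-order terms, so it can be absorbed.

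Several ideas come from earlier work. The isolation of the modes $\pm1$, and the energy estimate with a logarithmic loss, are from \cite{Ma}. The treatment of $R$ and of the trace on the unit circle as perturbations of size $d$ and $d^{1/2}$ is from \cite{H1}. Lemma \ref{lem.monodromy} below is an elementary counterpart of the lower bound for an integral of Bessel functions in \cite[Appendix C]{H1}. For the unperturbed Stokes equations, a related reduction of the order of the first mode appears in \cite{EHL}. No result of these papers is used in the proof.

Section \ref{sec.pre} contains the Fourier decomposition and the energy estimate. In Section \ref{sec.origin} we treat small $\lambda$ and prove \eqref{goal}. Theorem \ref{main} is deduced in Section \ref{sec.proof}.

\section{Preliminaries}\label{sec.pre}

In this section and the next, $\re\lambda\ge0$ and $\lambda\ne0$, and $C$ denotes constants depending at most on $\gamma$ and $C_0$. We shall often use
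\begin{equation}\label{angle}
|A+\lambda B|\ge\tfrac1{\sqrt2}\,(A+|\lambda|B)\qquad\text{for } A,B\ge0\,,
\end{equation}
and the weight
\[
\rho(s)=\frac1{4+|\lambda|e^{2s}}\,.
\]

\subsection{Fourier series in polar coordinates}

Fields in $\mathcal V$ are extended by zero. They become divergence-free elements of $W^{1,2}(\R^2)^2$ that vanish in $B_{1-2d}\supset B_{1/2}$. With ${\bf e}_r=x/|x|$ and ${\bf e}_\theta={\bf e}_r^\bot$ we expand
\[
v=\sum_{n\in\Z}v_n\,,\qquad v_n=e^{in\theta}\big(v_{r,n}(r)\,{\bf e}_r+v_{\theta,n}(r)\,{\bf e}_\theta\big)\,.
\]
Thus a single subscript on $v$ or $w$ denotes a Fourier mode from now on. Each $v_n$ is divergence free, so $\langle\nabla v_n,\nabla w_n\rangle=\langle\rot v_n,\rot w_n\rangle$. Distinct modes are orthogonal for $\langle v,w\rangle$, for $\langle\nabla v,\nabla w\rangle$, and for the form
\[
b(v,w)=\langle U^\bot\rot v,w\rangle=-\int_{\R^2}\rot v\ \frac{\overline{w_r}}{|x|}\dd x\,.
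\]
The mode $-1$ of $v$ is the complex conjugate of the mode $1$ of $\bar v$, so it needs no separate study.

\begin{lemma}\label{lem.modes}
Let $v,w\in\mathcal V$.

\noindent{\rm (1)} If $|n|\ne1$, then $|b(v_n,v_n)|\le\|\nabla v_n\|_{L^2}^2$.

\noindent{\rm (2)} Put $g(s)=v_{r,1}(e^s)$ and $h(s)=w_{r,1}(e^s)$. Then $g\in W^{2,2}(\R)$, $g=0$ for $s\le s_d:=\log(1-2d)$, and
\begin{align}
\langle v_1,w_1\rangle&=2\pi\int_\R e^{2s}g'\,\overline{h'}\dd s\,,\label{form1}\\
\langle\nabla v_1,\nabla w_1\rangle&=2\pi\int_\R\big(g''\,\overline{h''}+4g'\,\overline{h'}\big)\dd s\,,\label{form2}\\
b(v_1,w_1)&=2\pi i\int_\R(g'+2g)\,\overline{h'}\dd s\,.\label{form3}
\end{align}
In particular,
\begin{equation}\label{norm1}
2\pi\int_\R\big(|g''|^2+\rho^{-1}|g'|^2\big)\dd s=\|v_1\|_\lambda^2\le\|v\|_\lambda^2\,.
\end{equation}
\end{lemma}

\begin{proof}
(1) The angular derivatives in $|\nabla v_n|^2$ give
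\[
r^2|\nabla v_n|^2\ge|inv_{r,n}-v_{\theta,n}|^2+|v_{r,n}+inv_{\theta,n}|^2\,.
\]
We also have
\[
(1-n^2)v_{r,n}=in(inv_{r,n}-v_{\theta,n})+(v_{r,n}+inv_{\theta,n})\,.
\]
Since $1+n^2\le(1-n^2)^2$ for $|n|\ne1$, it follows that $|v_{r,n}|\le r|\nabla v_n|$. This proves (1).

(2) The condition $\dv v_1=0$ reads $v_{\theta,1}=i(g+g')$. Hence
\begin{equation}\label{mode1}
v_1=e^{i\theta}\big(g\,{\bf e}_r+i(g+g')\,{\bf e}_\theta\big)\,,\qquad
\rot v_1=\frac{i}{r}\,e^{i\theta}(g''+2g')\,.
\end{equation}
So $e^sg$, $e^sg'$ and $g''+2g'$ belong to $L^2(\R)$. As $g=0$ for $s\le s_d$, we get $g\in W^{2,2}(\R)$. Now use $\dd x=e^{2s}\dd s\dd\theta$. The integrands of $\langle v_1,w_1\rangle$ and $\langle\rot v_1,\rot w_1\rangle$ differ from those in \eqref{form1} and \eqref{form2} by the derivatives $(e^{2s}g\bar h)'$ and $2(g'\overline{h'})'$, respectively. Finally $b(v_1,w_1)=-2\pi i\int_\R(g''+2g')\bar h\dd s$, and an integration by parts gives \eqref{form3}.
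\end{proof}

\subsection{Energy estimate for the resolvent problem}

Let $v\in D(\A_V)$ and $f=(\lambda+\A_V)v$. Since $\rot U=0$ in $\Omega$, we have $U\cdot\nabla v+v\cdot\nabla U=U^\bot\rot v+\nabla(U\cdot v)$. Together with $\dv R=0$, this yields
\begin{equation}\tag{RS}\label{RS}
\lambda\langle v,w\rangle+\langle\nabla v,\nabla w\rangle+\beta\,b(v,w)=\ell(w)\,,\qquad w\in\mathcal V\,,
\end{equation}
where $\ell(w)=\langle f,w\rangle+\langle R\otimes v+v\otimes R,\nabla w\rangle$. Along each ray we have $|v|^2\le\log(2r)\int_{1/2}^\infty|\partial_\tau v|^2\tau\dd\tau$. Therefore $\||x|^{-1-\gamma}v\|_{L^2}\le C\|\nabla v\|_{L^2}$, and
\begin{equation}\label{ell}
|\ell(w)|\le\big(\|f\|_{\lambda,*}+Cd\,\|v\|_\lambda\big)\|w\|_\lambda\,.
\end{equation}
With $g$ as in Lemma \ref{lem.modes}, we set
\[
I(v)=\Big|\int_\R g\,\overline{g'}\dd s\Big|\,.
\]

\begin{proposition}\label{prop.energy}
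For $v\in D(\A_V)$ and $f=(\lambda+\A_V)v$ we have
\begin{gather}
\|v\|_\lambda^2\le C\|f\|_{\lambda,*}\|v\|_\lambda+C(\beta+d)\|v\|_\lambda^2+C\beta\big(I(v)+I(\bar v)\big)\,,\label{energy}\\
I(v)+I(\bar v)\le\log\Big(1+\frac{16}{|\lambda|}\Big)\|v\|_\lambda^2\,.\label{logloss}
\end{gather}
\end{proposition}

\begin{proof}
Lemma \ref{lem.modes} shows that $|b(v,v)|\le\|\nabla v\|_{L^2}^2+4\pi(I(v)+I(\bar v))$. Thus \eqref{energy} follows from \eqref{RS} with $w=v$, by \eqref{angle} and \eqref{ell}. Next, since $\sup|g|\le\int|g'|\dd s$, the Cauchy-Schwarz inequality gives
\[
I(v)\le\Big(\int_{-\log2}^\infty|g'|\dd s\Big)^2\le\int_{-\log2}^\infty\rho\dd s\ \int_\R\rho^{-1}|g'|^2\dd s\,.
\]
The integral of $\rho$ equals $\frac18\log(1+16/|\lambda|)$. So \eqref{logloss} follows from \eqref{norm1}, applied to $v$ and to $\bar v$.
\end{proof}

\section{Resolvent analysis near the origin}\label{sec.origin}

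Proposition \ref{prop.energy} suffices when $|\lambda|\ge\beta$. In Subsections \ref{sub.second}--\ref{sub.coupled} we therefore assume that
\[
\re\lambda\ge0\,,\qquad 0<|\lambda|\le\beta\le\beta_0\,,
\]
where $\beta_0$ is a sufficiently small absolute constant. In these subsections all functions and norms are taken on $(0,\infty)$. We set
\[
a=4+i\beta\,,\qquad\varphi(s)=\frac1{a+\lambda e^{2s}}\,,\qquad Ly=-y''+\frac y\varphi\,.
\]
From \eqref{angle} and $|\rho'|=2|\lambda|e^{2s}\rho^2$ we obtain
\begin{equation}\label{phi}
\frac\rho2\le|\varphi|\le3\rho\,,\qquad
|\varphi'|+\Big|\varphi-\frac4a\rho\Big|\le C|\rho'|\,,\qquad
|\rho'|\le2\rho\,,\qquad
\int_0^\infty|\rho'|\dd s\le\frac14\,.
\end{equation}
For the second bound, note that $\varphi'=-2\lambda e^{2s}\varphi^2$ and $\varphi-\frac4a\rho=(|\lambda|-\frac4a\lambda)e^{2s}\varphi\rho$.

\subsection{The second-order problem}\label{sub.second}

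Let $X$ be the Hilbert space with norm $\|y\|_X^2=\int_0^\infty(|y'|^2+\rho^{-1}|y|^2)\dd s$. The subspace $X_0=\{y\in X: y(0)=0\}$ is the closure of $C_0^\infty((0,\infty))$. We denote its antidual by $X_0^*$.

\begin{lemma}\label{lem.L}
{\rm (1)} The operator $L:X_0\to X_0^*$ has an inverse $L^{-1}$, and
\[
\|y\|_X\le C\big(\|Ly\|_{X_0^*}+|y(0)|\big)\qquad\text{for all } y\in X\,.
\]
{\rm (2)} Let $G$ be bounded and continuous on $[0,\infty)$. Put $M=\|G\|_{L^\infty}$ and $y=L^{-1}G$. Then
\[
\|y\|_X\le C\|\rho^{\frac12}G\|_{L^2}\,,\qquad
|y|\le\frac M4\,,\qquad
|y'(0)|\le\frac M2\,,\qquad
\rho|y'|\le CM\,,
\]
and both $y$ and $\rho y'$ tend to $0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
(1) By \eqref{angle},
\[
\Big|\int_0^\infty\big(|y'|^2+\varphi^{-1}|y|^2\big)\dd s\Big|\ge\Big(\frac1{\sqrt2}-\frac\beta4\Big)\|y\|_X^2\ge\frac13\|y\|_X^2\,.
\]
The Lax-Milgram theorem gives $\|L^{-1}\|\le3$. For general $y\in X$, apply this to $y-y(0)e^{-2s}$.

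(2) The first bound follows from $\|G\|_{X_0^*}\le\|\rho^{1/2}G\|_{L^2}$, which is finite because $\rho$ is integrable. Moreover $y\in C^2([0,\infty))$, and $y(\infty)=0$ since $y\in W^{1,2}$. Wherever $y\ne0$, we have Kato's inequality
\[
|y|''\ge\frac{\re(y''\bar y)}{|y|}\ge4|y|-M\,,
\]
where we used $\re\varphi^{-1}\ge4$. The function $\eta=\frac M4(1-e^{-2s})$ solves $\eta''=4\eta-M$. Hence $|y|-\eta$ has no positive interior maximum, and so $|y|\le\eta$. This gives the second and third bounds.

Finally, $|y''|\le2|y|/\rho+M$, and $\rho$ varies by at most a factor $e^2$ on an interval of length one. Taylor's formula on $[s,s+1]$ then yields
\[
\rho(s)|y'(s)|\le C\max_{[s,s+1]}|y|+C\rho(s)M\,,
\]
which proves the remaining claims.
\end{proof}

\subsection{The periodic first-order problem}\label{sub.first}

We introduce the integrating factor and the monodromy
\[
H(s)=\exp\Big(2i\beta\int_0^s\varphi(t)\dd t\Big)\,,\qquad m=\frac1{H(\infty)}\,.
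\]

\begin{lemma}\label{lem.monodromy}
We have $|1-m|\ge\beta$.
\end{lemma}

\begin{proof}
A direct integration gives $m=\exp(-i\beta\Lambda/a)$ with $\Lambda=\Log(a+\lambda)-\Log\lambda$. Here
\[
|\im\Lambda|\le\frac\pi2+\beta\,,\qquad\re\Lambda\ge\log\frac4\beta\,.
\]
Every logarithm of $m$ has the form $-i(\beta\Lambda/a-2\pi k)$ with $k\in\Z$, and
\[
\Big|\frac{\beta\Lambda}a-2\pi k\Big|
=\frac\beta{|a|}\,\Big|\Lambda-\frac{8\pi k}\beta-2\pi ik\Big|
\ge\frac\beta{|a|}\Big(\frac{3\pi}2-\beta\Big)\ge1.1\,\beta\,.
\]
For the first inequality, take the imaginary part if $k\ne0$ and the real part if $k=0$. The second holds for small $\beta$ because $3\pi/8>1.17$. On the other hand, $|1-m|<\beta$ would imply $|\Log m|\le\beta/(1-\beta)<1.1\,\beta$.
\end{proof}

\begin{lemma}\label{lem.periodic}
Let $Z\in C^1([0,\infty))$ have a limit at infinity, and suppose that
\[
Z'+2i\beta\varphi Z=-2i\beta(e_1+e_2)\,,\qquad Z(\infty)-Z(0)=2i\beta j\,.
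\]
Assume that $E_1=|j|+\|e_1\|_{L^1}$ and $E_2=\|\rho^{-1/2}e_2\|_{L^2}$ are finite. Then
\[
\|Z\|_{L^\infty}\le\frac52E_1+C\beta^{-\frac12}E_2\,,\qquad
\|\rho^{\frac12}Z\|_{L^2}\le C\beta^{-\frac12}E_1+C\beta^{-1}E_2\,.
\]
\end{lemma}

\begin{proof}
Put $e=e_1+e_2\in L^1$. Integrating $(HZ)'=-2i\beta He$ and using the boundary condition, we find
\begin{equation}\label{green}
Z(s)=\frac{-2i\beta}{1-m}\Big(\frac j{H(s)}+\int_0^s\frac{H(t)}{H(s)}\,e(t)\dd t+\int_s^\infty\frac{mH(t)}{H(s)}\,e(t)\dd t\Big)\,.
\end{equation}
We bound the right-hand side by a convolution in the variable $\xi(s)=\int_0^s\rho\dd t$, which ranges over a finite interval $[0,T)$. By \eqref{phi},
\[
\big|\log|H(s)|-\kappa\,\xi(s)\big|\le C\beta\,,\qquad\text{where}\quad\kappa=\re\frac{8i\beta}a=\frac{8\beta^2}{16+\beta^2}\,.
\]
In particular $\big|\log|m|+\kappa T\big|\le C\beta$. Let $K$ be the $T$-periodic function that equals $e^{-\kappa\xi}$ on $[0,T)$, and put $\delta=|1-m|$. Then \eqref{green} gives
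\begin{equation}\label{conv}
|Z(s)|\le\frac{2\beta e^{C\beta}}\delta\Big(K(\xi(s))\,|j|+\int_0^\infty K\big(\xi(s)-\xi(t)\big)\,|e(t)|\dd t\Big)\,.
\end{equation}
Lemma \ref{lem.monodromy} says that $\delta\ge\beta$. Hence $1-e^{-\kappa T}\le1-|m|e^{-C\beta}\le\delta+C\beta\le C\delta$, and on the circle $\R/T\Z$ we have
\[
\|K\|_{L^\infty}=1\,,\qquad
\|K\|_{L^2}^2\le\|K\|_{L^1}=\frac{1-e^{-\kappa T}}\kappa\le\frac{C\delta}{\beta^2}\,.
\]
In \eqref{conv}, the data $j$ and $e_1$ form a measure of mass $E_1$ on this circle. The density of $e_2\dd t$ with respect to $\dd\xi$ is $e_2/\rho$, and its $L^2(\dd\xi)$ norm is $E_2$. Young's inequality therefore gives
\begin{align*}
\|Z\|_{L^\infty}&\le\frac{2\beta e^{C\beta}}\delta\Big(E_1+\frac{C\sqrt\delta}\beta E_2\Big)\,,\\
\|\rho^{\frac12}Z\|_{L^2}=\|Z\|_{L^2(\dd\xi)}&\le\frac{C\beta}\delta\Big(\frac{\sqrt\delta}\beta E_1+\frac\delta{\beta^2}E_2\Big)\,.
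\end{align*}
It remains to use $\delta\ge\beta$ and $2e^{C\beta}\le\frac52$.
\end{proof}

\subsection{The coupled problem}\label{sub.coupled}

The next proposition is the main step of the proof.

\begin{proposition}\label{prop.G}
Let $G\in C^1([0,\infty))$ have a limit at infinity. Suppose that, for some $y_0\in X$ and $j_0\in\C$,
\[
G'=-2i\beta\big(L^{-1}G+y_0\big)\,,\qquad G(\infty)-G(0)=2i\beta j_0\,.
\]
Then
\[
\|G\|_{L^\infty}+\|\rho^{\frac12}G\|_{L^2}\le\frac C\beta\big(\|y_0\|_X+|j_0|\big)\,.
\]
\end{proposition}

\begin{proof}
Write $M=\|G\|_{L^\infty}$, $P=\|\rho^{1/2}G\|_{L^2}$, $E=\|y_0\|_X+|j_0|$ and $y=L^{-1}G$. All three numbers are finite. With $\psi=H\varphi$, define $Z$ by
\[
HZ=HG+2i\beta(\psi y'-\psi'y)\,.
\]
We have $H'=2i\beta\psi$ and $\psi y''=Hy-\psi G$. Hence $(HZ)'=-2i\beta(Hy_0+\psi''y)$. Moreover,
\[
\psi'=H(\varphi'+2i\beta\varphi^2)\,,\qquad\psi''=H(\varphi''+6i\beta\varphi\varphi'-4\beta^2\varphi^3)\,.
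\]
By \eqref{phi} we have $|Z-G|\le C\beta\rho(|y|+|y'|)$. Lemma \ref{lem.L} then shows that $Z(\infty)=G(\infty)$ and
\begin{equation}\label{ZG}
\|Z-G\|_{L^\infty}\le C\beta M\,,\qquad\|\rho^{\frac12}(Z-G)\|_{L^2}\le C\beta P\,.
\end{equation}
Since $y(0)=0$, the function $Z$ solves the problem in Lemma \ref{lem.periodic} with
\[
j=j_0-\varphi(0)y'(0)\,,\qquad e_1=(\varphi''+6i\beta\varphi\varphi')\,y\,,\qquad e_2=y_0-4\beta^2\varphi^3y\,.
\]

We need a numerical bound for $E_1$. Put $z=\lambda e^{2s}$, so that $\varphi''=4z(z-a)(z+a)^{-3}$. As $\re z\ge0$, we have $|z-4|\le|z+4|$ and $|z+4|^2\ge16+|z|^2$. Using $|a-4|=\beta$ and the variable $\tau=|z|$, we get
\[
|\varphi''|\le(1+C\beta)\frac{4|z|}{16+|z|^2}\,,\qquad
\int_0^\infty|\varphi''|\dd s\le(1+C\beta)\int_0^\infty\frac{2\dd\tau}{16+\tau^2}=(1+C\beta)\frac\pi4\,.
\]
Also $|\varphi(0)|\le\frac14$, and $\|\varphi\varphi'\|_{L^1}\le C$ by \eqref{phi}. Since $\frac18+\frac\pi{16}<0.33$, Lemma \ref{lem.L} gives
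\[
E_1\le|j_0|+\Big(\frac18+\frac\pi{16}+C\beta\Big)M\le E+\frac M3\,,\qquad E_2\le E+C\beta^2P\,.
\]
Lemma \ref{lem.periodic} and \eqref{ZG} now yield
\begin{align*}
M&\le\Big(\frac56+C\beta\Big)M+C\beta^{-\frac12}(E+\beta^2P)\,,\\
P&\le C\beta P+C\beta^{-\frac12}M+C\beta^{-1}E\,.
\end{align*}
For small $\beta$, the first line gives $M\le C\beta^{-1/2}(E+\beta^2P)$. The second line then becomes $P\le C\beta P+C\beta^{-1}E$. Hence $P\le C\beta^{-1}E$ and $M\le C\beta^{-1/2}E$.
\end{proof}

\subsection{The resolvent estimate in the right half-plane}

We return to $\Omega$ and prove \eqref{goal}.

\begin{proposition}\label{prop.resolvent}
There are $\beta_*,\mu_*,C_1>0$, depending only on $\gamma$ and $C_0$, such that if $\beta<\beta_*$ and $d<\mu_*\beta^2$, then
\[
\|v\|_\lambda\le\frac{C_1}\beta\,\|(\lambda+\A_V)v\|_{\lambda,*}
\]
for all $v\in D(\A_V)$ and all $\lambda\ne0$ with $\re\lambda\ge0$.
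\end{proposition}

\begin{proof}
Put $f=(\lambda+\A_V)v$ and $N=\|v\|_\lambda$. If $|\lambda|\ge\beta$, Proposition \ref{prop.energy} gives $N\le C\|f\|_{\lambda,*}$ for small $\beta$ and $d$, because $\beta\log(1+16/\beta)\to0$ as $\beta\to0$. So let $|\lambda|\le\beta\le\beta_0$, and let $g$ be as in Lemma \ref{lem.modes}. Both $g$ and $g'$ vanish at $s_d$, and $|s_d|\le4d<1$. Hence \eqref{norm1} and the Cauchy-Schwarz inequality give
\begin{equation}\label{trace}
\|g'\|_X\le N\,,\qquad|g(0)|+|g'(0)|\le Cd^{\frac12}N\,,\qquad\Big|\int_{s_d}^0g\,\overline{g'}\dd s\Big|\le N^2\,.
\end{equation}

(i) {\it The equation for the mode $n=1$.} For $h\in C_0^\infty((0,\infty))$, let
\[
w=e^{i\theta}\big(h\,{\bf e}_r+i(h+h')\,{\bf e}_\theta\big)\,.
\]
This field is smooth, divergence free, and compactly supported in $\{|x|>1\}\subset\Omega$. It satisfies $\|w\|_\lambda^2=2\pi\|h'\|_X^2$. By \eqref{form1}--\eqref{form3}, equation \eqref{RS} for this $w$ reads
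\[
\int_0^\infty\Big(g''\,\overline{h''}+\big(\varphi^{-1}g'+2i\beta g\big)\overline{h'}\Big)\dd s=\frac{\ell(w)}{2\pi}\,.
\]
We regard the right-hand side as a functional of $h'$. By \eqref{ell} and the Hahn-Banach theorem, it extends to some $F\in X_0^*$ with
\[
\|F\|_{X_0^*}\le C\big(\|f\|_{\lambda,*}+dN\big)\,.
\]
The distribution $Lg'+2i\beta g-F$ annihilates every $h'$, so it is a constant $c$. In other words,
\[
Lg'=G+F\quad\text{on }(0,\infty)\,,\qquad G:=c-2i\beta g\,.
\]

(ii) {\it Estimate of $G$.} The function $y_0=g'-L^{-1}G\in X$ satisfies $Ly_0=F$ and $y_0(0)=g'(0)$. Moreover,
\[
G'=-2i\beta(L^{-1}G+y_0)\,,\qquad G(\infty)=c\,,\qquad G(\infty)-G(0)=2i\beta g(0)\,.
\]
By Proposition \ref{prop.G}, Lemma \ref{lem.L} (1) and \eqref{trace},
\begin{equation}\label{Gbound}
|c|+\|\rho^{\frac12}G\|_{L^2(0,\infty)}
\le\frac C\beta\big(\|F\|_{X_0^*}+|g'(0)|+|g(0)|\big)
\le\frac C\beta\big(\|f\|_{\lambda,*}+d^{\frac12}N\big)\,.
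\end{equation}

(iii) {\it Closing the energy estimate.} By the definition of $G$,
\[
2i\beta\int_0^\infty g\,\overline{g'}\dd s=-c\,\overline{g(0)}-\int_0^\infty G\,\overline{g'}\dd s\,.
\]
The last integral is at most $\|\rho^{1/2}G\|_{L^2(0,\infty)}\|g'\|_X$ in modulus. So \eqref{trace} and \eqref{Gbound} give
\[
\beta I(v)\le\beta N^2+\frac C\beta\big(\|f\|_{\lambda,*}+d^{\frac12}N\big)N\,.
\]
The same bound holds for $\beta I(\bar v)$, since $(\bar\lambda+\A_V)\bar v=\bar f$. Inserting both bounds into \eqref{energy}, we arrive at
\[
N^2\le\frac C\beta\|f\|_{\lambda,*}N+C\Big(\beta+\frac{d^{\frac12}}\beta\Big)N^2\,.
\]
Since $d^{1/2}/\beta<\mu_*^{1/2}$, the last term is at most $\frac12N^2$ when $\beta_*$ and $\mu_*$ are small enough.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec.proof}

Let $\beta_*,\mu_*,C_1$ be as in Proposition \ref{prop.resolvent}. Put $c_0=\min\{1,(2C_1)^{-1}\}$ and
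\[
\Sigma=\Big\{\lambda\in\C\setminus\{0\}:\ |\arg\lambda|\le\frac\pi2+c_0\beta\Big\}\,.
\]
If $\lambda\in\Sigma$ and $\re\lambda<0$, then one of the points $\lambda'=\pm i|\lambda|$ satisfies $|\lambda-\lambda'|\le c_0\beta|\lambda|$. The norms attached to $\lambda$ and $\lambda'$ coincide, and $\|(\lambda-\lambda')v\|_{\lambda,*}\le c_0\beta\|v\|_\lambda$. Applying Proposition \ref{prop.resolvent} at $\lambda'$, we conclude that
\begin{equation}\label{sector}
\|v\|_\lambda\le\frac{2C_1}\beta\,\|(\lambda+\A_V)v\|_{\lambda,*}\,,\qquad\lambda\in\Sigma\,,\quad v\in D(\A_V)\,.
\end{equation}
In particular $|\lambda|\,\|v\|_{L^2}\le2C_1\beta^{-1}\|(\lambda+\A_V)v\|_{L^2}$. Because of this bound, the points of $\Sigma$ in the resolvent set of $-\A_V$ form a relatively closed subset of $\Sigma$. This subset is also relatively open, and it contains all large positive numbers. Since $\Sigma$ is connected, all of $\Sigma$ lies in the resolvent set.

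From now on $C$ may depend on $p$ and $q$. For $w\in\mathcal V$ and $2\le p<\infty$, the Gagliardo-Nirenberg inequality in $\R^2$ gives
\[
\|w\|_{L^p}\le C\|w\|_{L^2}^{\frac2p}\|\nabla w\|_{L^2}^{1-\frac2p}\le C|\lambda|^{-\frac1p}\|w\|_\lambda\,.
\]
By duality, $\|f\|_{\lambda,*}\le C|\lambda|^{-1+1/q}\|f\|_{L^q}$ for $1<q\le2$. Thus \eqref{sector} yields, for $\lambda\in\Sigma$,
\begin{equation}\label{LpLq}
\begin{aligned}
\|(\lambda+\A_V)^{-1}f\|_{L^p}&\le\frac C\beta\,|\lambda|^{-1+\frac1q-\frac1p}\|f\|_{L^q}\,,\\
\|\nabla(\lambda+\A_V)^{-1}f\|_{L^2}&\le\frac C\beta\,|\lambda|^{-1+\frac1q}\|f\|_{L^q}\,.
\end{aligned}
\end{equation}

Given $t>0$, let $\Gamma$ be the boundary of $\Sigma\cap\{|\lambda|\ge1/t\}$, oriented upward. It consists of a circular arc and two rays, and
\[
e^{-t\A_V}f=\frac1{2\pi i}\int_\Gamma e^{t\lambda}(\lambda+\A_V)^{-1}f\dd\lambda\,.
\]
For $0\le\alpha\le1$ we have
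\[
\int_\Gamma|e^{t\lambda}|\,|\lambda|^{\alpha-1}\,|{\rm d}\lambda|
\le Ct^{-\alpha}\Big(1+\int_1^\infty e^{-\tau\sin(c_0\beta)}\dd\tau\Big)\le\frac C\beta\,t^{-\alpha}\,.
\]
Combining this with \eqref{LpLq}, for $\alpha=\frac1q-\frac1p$ and for $\alpha=\frac1q$, we obtain \eqref{main1} and \eqref{main2}. \qed

\end{document}
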